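\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{\hskip\parindent Theorem}[section]
\newtheorem{Le}{\hskip\parindent Lemma}[section]
\newtheorem{Hyp}{\hskip\parindent Conjecture}[section]
\theoremstyle{definition}
\newtheorem{Zam}{\hskip\parindent Remark}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\con}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}
\title{A short proof of the Frolenkov--Kan theorem\\ on Zaremba's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
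Zaremba's conjecture predicts that each positive integer is the denominator of a
reduced fraction with partial quotients at most $5$. Frolenkov and Kan showed that
this holds for a positive proportion of the integers, and that $\{1,\ldots,5\}$ may
be replaced by any finite alphabet of Hausdorff dimension greater than $5/6$. We give
a short self-contained proof of their theorem. It needs no ensemble, and one estimate
covers the whole circle. The proof works for dimension greater than $4/5$. A
supplementary section lowers this bound to $3/4$.\\
\textbf{Bibliography:} 14 titles.
\end{abstract}

\tableofcontents

\part{Introduction}

\section{Historical background}
Fix a finite alphabet $\A\subset\N$ with $|\A|\ge2$. Let $\D_{\A}(N)$ be the set of
integers $d\le N$ which occur as the denominator, in lowest terms, of a fraction
\[
[d_1,\ldots,d_k]=\cfrac{1}{d_1+\cfrac{1}{\ddots+\cfrac{1}{d_k}}},
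\qquad d_1,\ldots,d_k\in\A .
\]
The infinite continued fractions with partial quotients in $\A$ form a Cantor set.
Its Hausdorff dimension is denoted by $\delta_{\A}$.

\begin{Hyp}[Zaremba \cite{Zaremba}]
If $\A=\{1,\ldots,A\}$ and $A$ is large enough (presumably $A=5$ will do), then
$\#\D_{\A}(N)=N$ for every $N\in\N$.
\end{Hyp}

Bourgain and Kontorovich \cite{BK} obtained the positive proportion estimate
\begin{equation}\label{goal}
\#\D_{\A}(N)\gg N
\end{equation}
for $\delta_{\A}>307/312$. Our subject is the following improvement. It applies to
$\{1,\ldots,5\}$, whose dimension is $0.8368\ldots$ \cite{Jenkinson}.

\begin{Th}[Frolenkov and Kan \cite{FK}]\label{thFK}
The estimate \eqref{goal} holds whenever $\delta_{\A}>5/6$.
\end{Th}

Under the same hypothesis Huang \cite{Huang} showed that almost all admissible
integers are denominators. Kan replaced $5/6$ by $4/5$ in \cite{K3}, by $11/14$ in
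\cite{K4}, by $0.7807\ldots$ in \cite{K5} and by $0.7748\ldots$ in \cite{K21}. The
last value is the smallest known to us. The recent preprints of Shkredov
\cite{Shkredov} and Zhang \cite{Zhang} treat the conjecture itself by means of
expansion in $SL_2(\Z/q\Z)$. They require $A$ to be large and do not contain
Theorem~\ref{thFK}.

\section{Statement of the main result}
Our main purpose is to give a short proof of Theorem~\ref{thFK}. At no extra cost
it yields the stronger form due to Kan \cite{K3}.

\begin{Th}\label{main}
The estimate \eqref{goal} holds for every finite alphabet with $\delta_{\A}>4/5$,
and hence for every finite alphabet with $\delta_{\A}>5/6$.
\end{Th}

\begin{Zam}
The proofs in \cite{BK,FK,Huang,K3,K4,K5} estimate an exponential sum over an
\emph{ensemble}. This is a product of about $\log\log N$ specially selected sets of
matrices, built so as to factor at many scales. Its construction takes up about half
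of \cite{FK}. The other half divides the circle into five domains according to two
parameters, and uses a lemma of Konyagin, a discretization of the integral and a
theorem of Knuth and Yao.

Two changes make all this unnecessary. First, we sum over \emph{all} continued
fractions, with a smooth weight. This sum can be cut at any scale, and removing the
weight costs only a constant factor (Lemma~\ref{cells}). Second, we classify the
points of the circle by a single height. The arithmetic then reduces to one
identity, \eqref{m}, and one count, Lemma~\ref{count}. Only textbook facts are used
without proof.
\end{Zam}

Two additional lemmas give a result that appears to be new. They are confined to
\S\ref{sec34} and play no part in the proof of Theorem~\ref{main}.

\begin{Th}\label{extra}
The estimate \eqref{goal} holds for every finite alphabet with $\delta_{\A}>3/4$.
\end{Th}

\begin{Zam}
An example is $\{1,2,3,5\}$, whose dimension is numerically about $0.77$. For this
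alphabet Kan \cite{K20} obtained $\#\D_{\A}(N)\gg N^{0.99}$.
\end{Zam}

\section{Acknowledgment of sources}
The strategy is that of Bourgain and Kontorovich \cite{BK}: pass to the mean square
of an exponential sum, write the continuant as a scalar product at a scale depending
on the Dirichlet approximation, and study near coincidences through a determinant.
The counting estimate in Lemma~\ref{hensley} goes back to Hensley \cite{Hensley}.
In Lemma~\ref{count} an interval determines the beginning of a word and a congruence
determines its end. This idea is from \cite{FK}, and we use it in the sharper form
found by Kan \cite{K3,K4}. The scale $N^{3/4}$ in \S\ref{sec45} also occurs in
\cite{FK}. Separation of variables by a Fourier series is a standard device. In
\S\ref{sec34} we allow the vector \eqref{m} to be nonzero, as Kan does in
\cite{K4,K5}. We handle it by Lemma~\ref{nondiv}, an elementary two-dimensional
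instance of quantitative non-divergence for fractal measures; compare \cite{KLW}.

\section{Notation}
We put $A=\max\A$ and $e(x)=\exp(2\pi ix)$. Constants implied by $\ll$, $\asymp$ and
$O$ depend only on $\A$, and $N$ is large in terms of $\A$. For $x\in\rr^2$ we write
$|x|=\max(|x_1|,|x_2|)$. The integer part $\lfloor x\rfloor$ and the fractional part
$\{x\}$ are taken in each coordinate. Note that $|\det(x,y)|\le2|x||y|$, and that
the factor $2$ can be dropped if all coordinates are nonnegative. An integer vector
is \emph{primitive} if its coordinates are coprime.

\part{Preparation for estimating the exponential sum}

\section{Continuants and matrices}
A \emph{word} is a finite, possibly empty, sequence $D=(d_1,\ldots,d_k)$ of letters
from $\A$. We write $DB$ for concatenation, $\overleftarrow{D}$ for the reversed
word, $[D]$ for the continued fraction and $\con{D}$ for its denominator, the
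continuant. For the empty word $[D]=0$ and $\con{D}=1$. Let $u(D)$ be the bottom row
and $v(D)$ the right column of
\[
g_D=\begin{pmatrix}0&1\\1&d_1\end{pmatrix}\cdots
\begin{pmatrix}0&1\\1&d_k\end{pmatrix},\qquad \det g_D=\pm1 .
\]
We need the classical relations
\begin{gather}
v(D)=\con{D}\,([D],1),\qquad u(D)=v(\overleftarrow{D}),\qquad v(DB)=g_Dv(B),\notag\\
\con{DB}=u(D)\cdot v(B),\qquad
\con{D}\con{B}\le\con{DB}\le2\con{D}\con{B},\label{prod}
\end{gather}
and two equally classical facts.
\begin{itemize}
\item[(a)] The vectors $u(D)$ and $v(D)$ are primitive, nonnegative and of norm
$\con{D}$. The maps $u$ and $v$ are at most two-to-one, since a rational number has
at most two expansions.
\item[(b)] All finite and infinite continued fractions that begin with $D$ lie in
one interval of length at most $\con{D}^{-2}$.
\end{itemize}

For $X\ge1$ let $W(X)$ be the set of words with $\con{D}\le X$. Let $U(X)$ be the set
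of words outside $W(X)$ whose proper prefixes all lie in $W(X)$. Every word outside
$W(X)$ has exactly one prefix in $U(X)$. Moreover,
\begin{equation}\label{U}
X<\con{D}\le2AX\quad\text{for }D\in U(X),\qquad |U(X)|=(|\A|-1)|W(X)|+1 .
\end{equation}
The equality holds because the one-letter extensions of the words of $W(X)$ are
precisely the words of $U(X)$ and the nonempty words of $W(X)$.

\section{Counting continued fractions}

\begin{Le}\label{hensley}
There is a number $\delta$ with $\delta_{\A}\le\delta\le1$ such that
$|U(X)|\asymp|W(X)|\asymp X^{2\delta}$ for all $X\ge1$.
\end{Le}
\begin{proof}
Put $F(X)=|W(X)|$. By \eqref{prod} and \eqref{U} we have $|U(X)|\asymp F(X)$ and
\[
F(XY)\le F(X)+|U(X)|F(Y),\qquad |U(X)|F(Y)\le F(4AXY)\qquad(X,Y\ge1).
\]
The first inequality gives $F(XY)\ll F(X)F(Y)$, and in particular
$F(4AXY)\ll F(XY)$. The second then gives $F(XY)\asymp F(X)F(Y)$. Since $F$ is
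monotone, Fekete's subadditivity lemma shows that $\log F(X)/\log X$ tends to a limit
$2\delta$ as $X\to\infty$. Divide the relation $\log F(X^n)=n\log F(X)+O(n)$ by $n$
and let $n\to\infty$. This gives $\log F(X)=2\delta\log X+O(1)$.

By (a), $F(X)\ll X^2$, so $\delta\le1$. By (b), the Cantor set is covered by
$|U(X)|\ll X^{2\delta}$ intervals of length $X^{-2}$, so $\delta_{\A}\le\delta$.
\end{proof}

From now on $\delta$ denotes this number.

\begin{Le}\label{count}
Let $V\ge1$ and $q\in\N$. Let $z$ be a primitive vector and $I$ an interval of length
$s>0$. Then
\[
\#\bigl\{B\in W(V):\ [B]\in I,\ \ q\mid\det(z,v(B))\bigr\}
\ll1+\left(\frac{V^2s}{q}\right)^{\delta}.
\]
\end{Le}
\begin{proof}
As $[B]\in[0,1]$, we may assume $s\le1$. Put $X=s^{-1/2}$ and
$Y=\max(1,V\sqrt{s/q})$. Split each word being counted as $B=B_1B_2B_3$, where $B_1$
is its prefix in $U(X)$ and $B_2$ is the prefix in $U(Y)$ of what remains. If at
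either step there is no such prefix, take all the remaining letters instead.

By (b), $[B_1]$ is within $s$ of $I$. Distinct fractions with denominators at most
$2AX$ differ by at least $s/(4A^2)$, so there are $O(1)$ choices for $B_1$. Since
$B_2\in W(2AY)$, there are $O(Y^{2\delta})$ choices for $B_2$.

Now fix $B_1$ and $B_2$. If $B_3$ is nonempty, then $\con{B_3}<V/(XY)\le\sqrt q$ by
\eqref{prod}. Take two nonempty endings $B_3,B_3'$, and let $v=v(B_1B_2B_3)$,
$v'=v(B_1B_2B_3')$. Since $z$ is primitive, the identity
\[
\det(v,v')\,z=\det(z,v')\,v-\det(z,v)\,v'
\]
shows that $q$ divides $\det(v,v')=\pm\det(v(B_3),v(B_3'))$. The last determinant is
less than $q$ in absolute value, so it vanishes. By (a), $v(B_3)=v(B_3')$, and there
are $O(1)$ choices for $B_3$.
\end{proof}

\section{Reduction to an integral}
By Lemma~\ref{hensley} we can fix $c=c(\A)\in(0,1/4)$ such that
$|W(N/2)|-|W(2cN)|\gg N^{2\delta}$. Fix a smooth function $\phi:\rr\to[0,1]$ which is
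supported in $[c,1]$ and equals $1$ on $[2c,1/2]$. Summing over all words, put
\[
S_N(\theta)=\sum_{D}\phi\bigl(\con{D}/N\bigr)\,e\bigl(\theta\con{D}\bigr).
\]
The frequencies of $S_N$ lie in $\D_{\A}(N)$. By the Cauchy--Schwarz inequality and
Parseval's identity,
\[
N^{4\delta}\ll S_N(0)^2\le\#\D_{\A}(N)\int_0^1|S_N(\theta)|^2\,d\theta .
\]
So \eqref{goal} will follow from
\begin{equation}\label{L2}
\int_0^1|S_N(\theta)|^2\,d\theta\ll N^{4\delta-1}.
\end{equation}

For each $\theta\in[0,1)$ Dirichlet's theorem gives coprime integers $a,q$ with
\[
q\theta=a+\eta,\qquad 1\le q\le N^{1/2},\qquad|\eta|\le N^{-1/2}.
\]
We always take the least such $q$. Define the \emph{height}
$h(\theta)=\max(q,N|\eta|)$ and put
\[
\M_H=\{\theta\in[0,1):\ H/2<h(\theta)\le H\}.
\]
Below, $H$ runs through those numbers $2^{-j}N^{1/2}$, $j=0,1,2,\ldots$, which are at
least $1$. The corresponding sets $\M_H$ partition $[0,1)$.

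\part{Estimates of the exponential sum and of its integral}

\section{A general estimate of the exponential sum}
Let $M$ be a parameter with $1\le M<cN$. Put
\[
V=\frac NM,\qquad c_1=\frac{c}{4A},\qquad
\B=\{B:\ c_1V\le\con{B}\le V\},\qquad P=\lceil4AM\rceil .
\]
Divide $[0,1)^2$ into the \emph{cells} $P^{-1}(b+[0,1)^2)$, where
$b\in\{0,\ldots,P-1\}^2$. Let $b(\theta,B)$ be the index of the cell containing
$\{\theta v(B)\}$.

\begin{Le}\label{cells}
There are numbers $G_b\ge0$, independent of $\theta$, such that
\[
|S_N(\theta)|\ll\sum_{B\in\B}G_{b(\theta,B)}\quad\text{for all }\theta,
\qquad\sum_bG_b^2\ll M^{2+2\delta}.
\]
\end{Le}
\begin{proof}
A word with continuant in $[cN,N]$ is uniquely of the form $DB$ with $D\in U(M)$, and
then $B\in\B$ by \eqref{prod} and \eqref{U}. Hence, with $u=u(D)$ and $v=v(B)$,
\begin{equation}\label{split}
S_N(\theta)=\sum_{B\in\B}\ \sum_{D\in U(M)}\phi(u\cdot v/N)\,e(\theta\,u\cdot v).
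\end{equation}
Define the $P$-periodic functions
\[
R(b)=\sum_{D\in U(M)}e\bigl(u(D)\cdot b/P\bigr),\qquad
G_b=\sum_{k\in\Z^2}\frac{|R(b+k)|}{(1+|k|)^3}.
\]
The vectors $u(D)$ lie in $[0,P/2]^2$ and each occurs at most twice. The triangle
inequality in $\ell^2$ and Parseval's identity on $(\Z/P\Z)^2$ give
\[
\sum_bG_b^2\ll\sum_b|R(b)|^2\le2P^2|U(M)|\ll M^{2+2\delta}.
\]

Fix a smooth function $\chi$ supported in $(-1/4,3/4)^2$ and equal to $1$ on
$[0,1/2]^2$. Given $\theta$ and $B$, write $\{\theta v\}=(b+t)/P$ with
$b=b(\theta,B)$ and $t\in[0,1)^2$, and put
\[
\psi(y)=\chi(y)\,\phi(P\,y\cdot v/N)\,e(y\cdot t).
\]
As $P|v|\ll N$, the derivatives of $\psi$ of order at most $3$ are $O(1)$, uniformly
in $\theta$ and $B$. So on the square $(-1/4,3/4)^2$ we have
$\psi(y)=\sum_{k\in\Z^2}\widehat\psi(k)e(k\cdot y)$ with
$\widehat\psi(k)\ll(1+|k|)^{-3}$. The inner sum in \eqref{split} therefore equals
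\[
\sum_{D\in U(M)}\psi(u/P)\,e(u\cdot b/P)=\sum_{k\in\Z^2}\widehat\psi(k)R(b+k)\ll G_b .
\qedhere
\]
\end{proof}

\section{Pairs that fall into one cell}
Fix $H$. A \emph{pair} is an element $(\theta,B)$ of $\M_H\times\B$. We measure sets
of pairs by the product $\mu$ of Lebesgue measure and counting measure. Let $\NN_b$
be the set of pairs with $b(\theta,B)=b$.

Take two pairs $(\theta,B)$ and $(\theta',B')$ in the same set $\NN_b$. Let
$a,q,\eta$ and $v=v(B)$ belong to the first, and $a',q',\eta',v'$ to the second. Then
\[
\theta v-\theta'v'=n+\varepsilon,\qquad\text{where }
n=\lfloor\theta v\rfloor-\lfloor\theta'v'\rfloor,\quad
|\varepsilon|\le\frac1P\le\frac VN .
\]
Multiplying by $qq'$ and collecting the integer terms, we get
\begin{equation}\label{m}
m:=q'av-qa'v'-qq'n=qq'\varepsilon-q'\eta v+q\eta'v' .
\end{equation}
With $\Delta=\det(v,v')$, which satisfies $|\Delta|\le V^2$, it follows that
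\begin{equation}\label{det}
\frac{\det(m,v')}{q'}=a\Delta-q\det(n,v')=q\det(\varepsilon,v')-\eta\Delta .
\end{equation}

\begin{Le}\label{zero}
If $3HV\min(H,V)<N$, then $\det(m,v')=0$ for any two pairs in $\NN_b$.
\end{Le}
\begin{proof}
We have $q,q'\le H$ and $|\eta|,|\eta'|\le H/N$. So the integer vector \eqref{m} has
norm at most $3H^2V/N$, and the integer \eqref{det} has absolute value at most
$3HV^2/N$. One of these two bounds is less than $1$.
\end{proof}

\begin{Le}\label{measure}
Let $V^2\gg H$. Let $Z\subseteq\NN_b$ be a measurable set such that $\det(m,v')=0$
for any two pairs in $Z$. Then $\mu(Z)\ll N^{-1}V^{2\delta}H^{-\delta}$.
\end{Le}
\begin{proof}
Fix $(\theta,B)\in Z$ and let $(\theta',B')$ run through $Z$. Since \eqref{det}
vanishes and $(a,q)=1$, we have $q\mid\Delta$ and $N|\eta||\Delta|\le2qV^2$. Also
$q|\Delta|\le qV^2$. Thus $h(\theta)|\Delta|\le2qV^2$, and
\[
\bigl|[B]-[B']\bigr|=\frac{|\Delta|}{\con{B}\con{B'}}\ll\frac qH .
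\]
By Lemma~\ref{count} with $z=v$ and $s\asymp q/H$, only $O(V^{2\delta}H^{-\delta})$
words $B'$ occur in $Z$.

Next take any two pairs in $Z$ with the same word. Then $v=v'$ and $\Delta=0$, so
\eqref{det} gives $\det(n,v)=0$. As $v$ is primitive, $n=jv$ with $j\in\Z$. Hence
$(\theta-\theta'-j)v=\varepsilon$ and $|\theta-\theta'-j|\le1/(c_1N)$. So each word
contributes $O(1/N)$ to $\mu(Z)$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec45}
For each $H$ choose
\[
M=4\min(H^2,N^{3/4}).
\]
If $M=4H^2$, then $3H^2V=3N/4$. Otherwise $V=N^{1/4}/4$ and $3HV^2\le3N/16$. In both
cases $V^2\ge N^{1/2}/16\ge H/16$. By Lemma~\ref{zero} we may apply
Lemma~\ref{measure} to the whole of each set $\NN_b$. Now Lemma~\ref{cells} and the
Cauchy--Schwarz inequality give
\begin{equation}\label{final}
\begin{aligned}
\int_{\M_H}|S_N(\theta)|^2\,d\theta&\ll|\B|\sum_bG_b^2\,\mu(\NN_b)\\
&\ll V^{2\delta}\cdot M^{2+2\delta}\cdot N^{-1}V^{2\delta}H^{-\delta}
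=N^{4\delta-1}M^{2-2\delta}H^{-\delta}.
\end{aligned}
\end{equation}
Since $M\le4H^2$ and $\delta\le1$, this is $O(N^{4\delta-1}H^{4-5\delta})$. The
exponent of $H$ is negative, because $\delta\ge\delta_{\A}>4/5$. Summing the
geometric progression over $H$, we obtain \eqref{L2}. This proves
Theorem~\ref{main}, and with it Theorem~\ref{thFK}.\qed

\section{A supplement: the proof of Theorem \ref{extra}}\label{sec34}
Let $\delta_{\A}>3/4$. This time we choose $M=H^{3/2}$ for every $H$. Put
$T=N/H^2\ge1$, so that
\[
V^2=HT^2,\qquad HV^2/N=T .
\]
Lemma~\ref{zero} is no longer available. Attach to each pair the rational point
$r=\frac aqv-\lfloor\theta v\rfloor$, and let $\rho_b$ be the number of values that
$r$ takes on $\NN_b$. Since $m=qq'(r-r')$, Lemma~\ref{measure} applies to each level
set of $r$ in $\NN_b$. Hence
\begin{equation}\label{rho}
\mu(\NN_b)\ll\rho_b\,N^{-1}V^{2\delta}H^{-\delta}.
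\end{equation}
We shall show that $\rho_{b(\theta,B)}$ is bounded on average over $B$. For real $x$
let $\lambda_q(x)$ be the least norm of a nonzero vector of the lattice
\[
\Lambda_q(x)=\bigl\{\bigl(k/T,\ T(qkx-l)\bigr):\ k,l\in\Z\bigr\}.
\]
This lattice has determinant $1$, so $\lambda_q(x)\le1$ by Minkowski's theorem. A
square of bounded size contains $O(1/\lambda_q(x))$ of its points, because the
lattice lines parallel to a shortest vector are $\gg1$ apart.

\begin{Le}\label{cluster}
For every pair $(\theta,B)$ we have
$\rho_{b(\theta,B)}\ll1/\lambda_q([\overleftarrow{B}])$.
\end{Le}
\begin{proof}
Put $x=[\overleftarrow{B}]$ and let $w$ be the left column of $g_B$. Then $v,w$ is a
basis of $\Z^2$, with second coordinates $\con{B}$ and $x\con{B}$. Let $(\theta',B')$
run through $\NN_{b(\theta,B)}$. As $r'=r-m/(qq')$, it suffices to count the
possible values of $(m,q')$.

By \eqref{m} we have $m\equiv q'av\pmod q$. So $m=lv-qkw$, where $k,l\in\Z$ and
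$l\equiv q'a\pmod q$. Again by \eqref{m}, the vector
\[
m+q'\eta v=(l+q'\eta)v-qkw
\]
has norm at most $2qHV/N$. Its determinant with $v$ and its second coordinate give
\begin{equation}\label{kl}
|k|\le4T,\qquad|l+q'\eta-qkx|\ll qH/N .
\end{equation}
In particular $|qkx-l|\ll H^2/N=1/T$. So $(k,l)$ defines a point of $\Lambda_q(x)$ of
norm $O(1)$, and there are $O(1/\lambda_q(x))$ choices for $m$.

Once $(k,l)$ is fixed, so is the residue of $q'$ modulo $q$. If $q>H/2$, then
$1\le q'<2q$. Otherwise $N|\eta|>H/2$, and \eqref{kl} confines $q'$ to an interval of
length $O(q)$. In both cases there are $O(1)$ choices for $q'$.
\end{proof}

\begin{Le}\label{nondiv}
For every $q\le H$ we have $\sum_{B\in\B}1/\lambda_q([B])\ll V^{2\delta}$.
\end{Le}
\begin{proof}
As $2\delta>1$, dyadic summation reduces the lemma to the bound
\begin{equation}\label{tail}
\#\{B\in\B:\ \lambda_q([B])\le\tau\}\ll(\tau V)^{2\delta}\qquad(0<\tau\le1).
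\end{equation}
This is trivial for $\tau\ge c_1/2$, so let $\tau<c_1/2$. For a word $B$ counted in
\eqref{tail}, a shortest lattice vector provides coprime $k,l$ with $0\le k\le\tau T$
and $|qk[B]-l|\le\tau/T<1$. In particular $k\ne0$. We say that $B$ \emph{belongs} to
$l/k$. Putting $X=2\sqrt{qk\tau T}$ and using $qT^2\le V^2$, we have
\[
\Bigl|[B]-\frac{l}{qk}\Bigr|\le\frac{4\tau^2}{X^2},\qquad 2\le X\le2\tau V<\con{B}.
\]
By Lemma~\ref{count} with modulus $1$, only $O\bigl((\tau V/X)^{2\delta}\bigr)$ words
belong to $l/k$.

For each fraction $l/k$ that occurs, let $J_{l/k}$ be the open interval with centre
$l/(qk)$ and radius $2X^{-2}=1/(2qk\tau T)$. These intervals are disjoint: two
centres are at least $1/(qkk')$ apart, and $k,k'\le\tau T$. Take a word $B$ belonging
to $l/k$ and let $D$ be its prefix in $U(X)$. For every $E\in W(V/X)$ we have
$\con{DE}\le4AV$, and $[DE]\in J_{l/k}$ by (b). So $J_{l/k}$ contains the values of
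$\gg(V/X)^{2\delta}$ words of $W(4AV)$. Comparing the two counts and summing over
$l/k$, we find that the left side of \eqref{tail} is
$\ll\tau^{2\delta}|W(4AV)|\ll(\tau V)^{2\delta}$.
\end{proof}

The set $\B$ is invariant under reversal. So the two lemmas give
$\sum_{B\in\B}\rho_{b(\theta,B)}\ll V^{2\delta}$ for every $\theta\in\M_H$. By
Lemma~\ref{cells} and the Cauchy--Schwarz inequality with weights
$\rho_{b(\theta,B)}\ge1$,
\[
|S_N(\theta)|^2\ll V^{2\delta}\sum_{B\in\B}
\frac{G_{b(\theta,B)}^2}{\rho_{b(\theta,B)}}\qquad(\theta\in\M_H).
\]
Integrate over $\M_H$ and use \eqref{rho}. The factors $\rho_b$ cancel, and as in
\eqref{final} we get
\[
\int_{\M_H}|S_N(\theta)|^2\,d\theta\ll N^{4\delta-1}M^{2-2\delta}H^{-\delta}
=N^{4\delta-1}H^{3-4\delta}.
\]
Since $\delta>3/4$, summation over $H$ gives \eqref{L2}. This proves
Theorem~\ref{extra}.\qed

\begin{thebibliography}{99}

\bibitem{BK} J.~Bourgain, A.~Kontorovich, On Zaremba's conjecture,
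\emph{Ann. of Math.} (2) \textbf{180} (2014), 137--196.

\bibitem{FK} D.\,A.~Frolenkov, I.\,D.~Kan, A reinforcement of the
Bourgain-Kontorovich's theorem by elementary methods II, arXiv:1303.3968 (2013).
See also \emph{Moscow J. Combin. Number Theory} \textbf{4}:1 (2014), 78--117.

\bibitem{Hensley} D.~Hensley, The distribution of badly approximable numbers and
continuants with bounded digits, in: \emph{Th\'eorie des nombres (Quebec, 1987)},
de Gruyter, Berlin, 1989, 371--385.

\bibitem{Huang} S.~Huang, An improvement to Zaremba's conjecture,
\emph{Geom. Funct. Anal.} \textbf{25} (2015), 860--914.

\bibitem{Jenkinson} O.~Jenkinson, On the density of Hausdorff dimensions of bounded
type continued fraction sets: the Texan conjecture,
\emph{Stoch. Dyn.} \textbf{4} (2004), 63--76.

\bibitem{K3} I.\,D.~Kan, A strengthening of a theorem of Bourgain and
Kontorovich.~III, \emph{Izv. Math.} \textbf{79}:2 (2015), 288--310; arXiv:1407.4054.

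\bibitem{K4} I.\,D.~Kan, A strengthening of a theorem of Bourgain and
Kontorovich.~IV, \emph{Izv. Math.} \textbf{80}:6 (2016), 1094--1117;
arXiv:1503.06132.

\bibitem{K5} I.\,D.~Kan, A strengthening of a theorem of Bourgain and
Kontorovich.~V, \emph{Trudy Mat. Inst. Steklova} \textbf{296} (2017), 133--139;
arXiv:1604.04884.

\bibitem{K20} I.\,D.~Kan, A strengthening the one of a theorem of
Bourgain--Kontorovich, \emph{Dal'nevost. Mat. Zh.} \textbf{20}:2 (2020), 164--190.

\bibitem{K21} I.\,D.~Kan, A strengthening of the Bourgain-Kontorovich method: three
new theorems, \emph{Sb. Math.} \textbf{212}:7 (2021), 921--964.

\bibitem{KLW} D.~Kleinbock, E.~Lindenstrauss, B.~Weiss, On fractal measures and
Diophantine approximation, \emph{Selecta Math. (N.S.)} \textbf{10} (2004), 479--523.

\bibitem{Shkredov} I.\,D.~Shkredov, On some results of Korobov and Larcher and
Zaremba's conjecture, arXiv:2603.14116 (2026).

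\bibitem{Zaremba} S.\,K.~Zaremba, La m\'ethode des ``bons treillis'' pour le calcul
des int\'egrales multiples, in: \emph{Applications of number theory to numerical
analysis (Montreal, 1971)}, Academic Press, New York, 1972, 39--119.

\bibitem{Zhang} X.~Zhang, Expansion in $\mathrm{SL}_2(\Z/q\Z)$ and Zaremba's
conjecture, arXiv:2605.02518 (2026).

\end{thebibliography}
\end{document}
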